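\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\spec}{spec}
\title{Periodic tilings by sets of eight points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be a set of eight points that tiles a finitely generated abelian
group by translations. We prove that $A$ has a periodic tiling. Eight was
the least cardinality for which the periodic tiling conjecture was open,
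and it follows that an aperiodic tile in $\Z^d$ has at least twelve
points. The proof gives a dichotomy. If the differences of $A$ generate
the group, then either $A$ has finitely many tilings, or three characters
map $A$ onto the centres of a cube tiling of the three-dimensional torus.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated abelian group and let $A\subset G$ be
finite. We write $A\oplus T=G$ if addition is a bijection from
$A\times T$ onto $G$. In that case $A$ is a \emph{tile} and $T$ is a
\emph{tiling} of $A$. A tiling is \emph{periodic} if it is invariant
under a subgroup of finite index. A tile with no periodic tiling is
\emph{aperiodic}. The periodic tiling conjecture asserted that there are
no aperiodic tiles. Greenfeld--Tao disproved it, and asked how few prime
factors the cardinality of an aperiodic tile can have
\cite[Question~10.4]{GTCounter}.

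We settle the smallest cardinality for which the conjecture was undecided.

\begin{theorem}\label{thm:periodic}
Every tile of cardinality eight in a finitely generated abelian group has
a periodic tiling.
\end{theorem}

By a \emph{character} we mean a homomorphism into the group of complex
roots of unity. Every character of $G$ has finite order, and every
character of a subgroup extends to $G$. A character $\chi$
\emph{separates} two points $a,a'$ if $\chi(a-a')=-1$. We call a set of
$2^k$ points \emph{cubic} if there are characters $\chi_1,\ldots,\chi_k$
such that any two of its points are separated by at least one $\chi_i$.
This is Keller's condition \cite{Keller} for the images of the points to
be the centres of a tiling of $(\mathbb{R}/\Z)^k$ by cubes of side $1/2$.

A cubic set has an explicit periodic tiling. If a set has only finitely
many tilings, all of them are periodic. Theorem~\ref{thm:periodic}
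therefore reduces to the following statement.

\begin{theorem}\label{thm:dichotomy}
Suppose that $|A|=8$ and that $A-A$ generates $G$. If $A$ has infinitely
many tilings, then $A$ is cubic.
\end{theorem}

Together with the known cases, this covers every cardinality up to eleven.

\begin{corollary}\label{cor:twelve}
An aperiodic tile in $\Z^d$ has at least twelve points. There is an
algorithm which, given $d$ and a set $A\subset\Z^d$ with $|A|\leq11$,
decides whether $A$ is a tile.
\end{corollary}

The periodic tiling conjecture holds in $\Z$ by Newman \cite{Newman} and
in $\Z^2$ by Bhattacharya \cite{Bhattacharya}; see also
\cite{GTStructure}. It fails in high dimensions \cite{GTCounter}, and a
recent preprint gives a counterexample in $\Z^3$ \cite{OpenAI}. In
arbitrary dimension, Szegedy proved it for prime cardinality and for
cardinality four \cite{Szegedy}. Khetan obtained weakly periodic tilings
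for cardinality $p^2$ in $\Z^3$ \cite{Khetan}. Tan--Zhang proved the
conjecture for cardinality nine and for twice an odd prime, and noted that
eight is the only case below twelve left open
\cite[Theorem~1.1 and following remarks]{TanZhang}. All these
cardinalities have at most two prime factors, counted with multiplicity.
To our knowledge, Theorem~\ref{thm:periodic} is the first result in
arbitrary dimension for a cardinality with three.

The proofs in \cite{Bhattacharya,Khetan,TanZhang} apply dilation to the
spectral measure of a random tiling. We apply it to the difference of two
tilings that agree on a half-space. Such pairs come from the work of
Boyle--Lind \cite{BoyleLind}. Kari--Moutot \cite{KariMoutot} combined them
with the binomial annihilators of Kari--Szabados \cite{KariSzabados} in
the study of planar configurations of low complexity. The main new step is
a criterion showing that $A$ is cubic as soon as four tilings cover a
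suitable coset. Two tilings are spent on the half-space pair, so we may
take one further difference, and we show that one is always enough.

Section~\ref{sec:prelim} contains the general lemmas, and
Section~\ref{sec:four} treats sets of four points. The criterion is proved
in Section~\ref{sec:criterion}. Sections~\ref{sec:reduction},
\ref{sec:twosix}, and \ref{sec:fourfour} verify its hypothesis, and
Section~\ref{sec:end} completes the proofs of the results above.

\section{Preliminary lemmas}\label{sec:prelim}

All functions other than characters are real-valued and bounded. For
$g\in G$, let $X^g$ be the shift $(X^g\varphi)(x)=\varphi(x-g)$. For a
finite family $C$ in $G$, with repetitions allowed, put
\[
C^{(r)}=\sum_{c\in C}X^{rc}.
\]
Thus $T$ is a tiling of $A$ exactly when $A^{(1)}1_T=1$. The indicators
of the tilings of $A$ form a shift-invariant set that is compact under
pointwise convergence.

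We use the dilation lemma of Tijdeman \cite{Tijdeman} and Szegedy
\cite{Szegedy}. The short proof below follows \cite[Section~2]{TanZhang}.

\begin{lemma}\label{lem:dilation}
If $|A|$ is a power of two and $A^{(1)}1_T=1$, then $A^{(r)}1_T=1$ for
every odd $r\geq1$.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime and $b=A^{(p)}1_T$. Since
$A^{(p)}\equiv(A^{(1)})^p\pmod p$, we have
$b\equiv|A|^{p-1}\equiv1\pmod p$. Hence $b\geq1$. Also
$A^{(1)}b=A^{(p)}1=|A|$, so $b=1$. The argument applies to families with
repetitions, and can be repeated for each prime factor of $r$.
\end{proof}

A \emph{contraction} of a function $\varphi$ is a function
$x\mapsto\varphi(x_0+Mx)$ with $x_0\in G$ and $M\geq1$ odd. Sets are
contracted through their indicators. By Lemma~\ref{lem:dilation}, a
contraction of a tiling is a tiling.

We say that $\varphi$ is \emph{$C$-null} if $C^{(r)}\varphi=0$ for every
odd $r\geq1$. This property does not change when $C$ is translated. It is
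preserved by linear combinations, shifts, contractions, and restriction to
a coset of a subgroup containing $C-C$. If $T,T'$ are tilings of a set $A$
as in Lemma~\ref{lem:dilation}, then $1_T-1_{T'}$ is $A$-null.

\begin{lemma}\label{lem:odd}
Let $\varphi$ be $C$-null, and let $e_k$ be the $k$th elementary symmetric
function of the operators $X^c$, $c\in C$. Then $e_k\varphi=0$ for all odd
$k$. If $\varphi\neq0$, then $|C|$ is even.
\end{lemma}

\begin{proof}
Newton's identity reads
$ke_k=\sum_{i=1}^k(-1)^{i-1}e_{k-i}C^{(i)}$. When $k$ is odd, one of $i$
and $k-i$ is odd in each term, so the first assertion follows by
induction. The operator $e_{|C|}$ is a shift, which gives the second.
\end{proof}

The first part of the next lemma is the compactness argument of
\cite{BoyleLind}. The second uses the product of binomials that also
appears in \cite{KariSzabados}.

\begin{lemma}\label{lem:split}
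Let $\mathcal{Y}$ be an infinite set of functions from $G$ to a fixed
finite set of integers. Suppose that $\mathcal{Y}$ is closed under shifts
and pointwise limits. Then there are a nonzero homomorphism
$\lambda:G\to\mathbb{R}$ and a nonzero difference $D$ of two members of
$\mathcal{Y}$ with the following property. Whenever $D$ is $C$-null, it is
$C_1$-null for every level set $C_1$ of $\lambda$ in $C$.
\end{lemma}

\begin{proof}
Let $\pi:G\to\Z^d$ be the quotient by the torsion subgroup, and let $|x|$
be the Euclidean norm of $\pi(x)$. For every $n$, two distinct members of
$\mathcal{Y}$ agree on the finite set $\{|x|\leq n\}$. Let $x_n$ be a
point of least norm at which they differ. After a shift, the two functions
differ at $0$ and agree at every $x$ with $|x_n+x|<|x_n|$. Pass to a
subsequence along which both functions converge and $\pi(x_n)/|x_n|$ tends
to a unit vector $u$. Put $\lambda(x)=\langle\pi(x),u\rangle$. The
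difference $D$ of the limits satisfies $D(0)\neq0$ and vanishes on
$\{\lambda<0\}$.

Suppose that $D$ is $C$-null. Let $C_2=C\setminus C_1$, which we may
assume nonempty, and put
\[
\psi_n=C_1^{(2n+1)}D=-C_2^{(2n+1)}D\qquad(n\geq0).
\]
If $\tau$ denotes the shift $n\mapsto n+1$, then this sequence is
annihilated by both $\prod_{c\in C_1}(\tau-X^{2c})$ and
$\prod_{c'\in C_2}(\tau-X^{2c'})$. The resultant of two polynomials lies
in the ideal they generate. Therefore
\[
\prod_{c\in C_1,\ c'\in C_2}(X^{2c}-X^{2c'})\,\psi_n=0.
\]
Consider the space of functions that vanish on $\{\lambda<t\}$ for some
$t$. It contains $\psi_n$ and is preserved by each factor. Each factor is
injective on it, because $\lambda(c)\neq\lambda(c')$. Hence $\psi_n=0$.
\end{proof}

A \emph{matching} $\m$ of a family is a collection of disjoint pairs of
its members. It is \emph{perfect} if it uses every member. Let
$v_1,\ldots,v_k$ be the differences of the pairs. A function $\varphi$ is
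\emph{antiperiodic along $\m$} if $X^{v_i}\varphi=-\varphi$ for all $i$.
It \emph{alternates along $\m$} if there is a point $x_0$ such that
\begin{equation}\label{eq:alternate}
(-1)^{n_1+\cdots+n_k}\varphi(x_0+n_1v_1+\cdots+n_kv_k)>0
\qquad(n_1,\ldots,n_k\in\Z).
\end{equation}
A nonzero antiperiodic function alternates. A character \emph{separates
$\m$} if it separates each pair of $\m$. If some function alternates along
$\m$, then such a character exists. Indeed, \eqref{eq:alternate} shows
that $\sum n_i$ is even whenever $\sum n_iv_i=0$.

On a finite abelian $2$-group, write
$\varphi=\sum_\chi\widehat\varphi(\chi)\chi$, and let $\spec\varphi$ be
the set of $\chi$ with $\widehat\varphi(\chi)\neq0$. For
$\varepsilon=\pm1$,
\[
\spec\bigl((X^g-\varepsilon)\varphi\bigr)
=\{\chi\in\spec\varphi:\chi(g)\neq\varepsilon\}.
\]
A vanishing sum of roots of unity of $2$-power order splits into opposite
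pairs, since the relevant cyclotomic polynomials have the form
$x^{2^j}+1$. Thus $\varphi$ is $C$-null if and only if every
$\chi\in\spec\varphi$ separates some perfect matching of $C$.

\section{Sets of four points}\label{sec:four}

Let $C=(c_0,c_1,c_2,c_3)$ be a family in $G$, and let $L$ be the subgroup
generated by its differences. For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, let
$\m_i$ be the matching with pairs $\{c_0,c_i\}$ and $\{c_j,c_k\}$. Define
\[
H_i=\langle c_0-c_i,\ c_j-c_k\rangle,\qquad g_i=c_0-c_j,\qquad
s_i=c_0+c_i-c_j-c_k .
\]
Then $L=H_i+\Z g_i$ and
\begin{equation}\label{eq:s}
s_i=2g_i+(c_i-c_0)+(c_j-c_k),\qquad s_j+s_k=2(c_0-c_i).
\end{equation}
Put $S=\langle s_1,s_2,s_3\rangle$ and $u_i=c_i-c_0$. Modulo $S$ we have
$2u_i=0$ and $u_1+u_2+u_3=0$. Thus $L/S$ is a quotient of the Klein
four-group, whose four elements map to $0,u_1,u_2,u_3$.

We say that a character \emph{equals $\theta_i$ on $L$} if it is trivial
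on $H_i$ and takes the value $-1$ at $g_i$. Such a character separates
both $\m_j$ and $\m_k$. Also $\theta_i\theta_j=\theta_k$. For a second
family $C'$, the corresponding objects carry primes.

\begin{lemma}\label{lem:four}
Let $\varphi\neq0$ be $C$-null. Suppose that $\varphi$ is antiperiodic
along a matching $\n$ of some other points, where $\n$ may be empty.
\begin{enumerate}
\item[(a)] The function $(X^{s_i}-1)\varphi$ is antiperiodic along
$\n\cup\m_i$.
\item[(b)] If $\varphi$ is $S$-invariant, then it alternates along
$\n\cup\m_i$ for some $i$.
\item[(c)] For some $g\in L$ and some $i$, the function $(X^g-1)\varphi$
is nonzero and antiperiodic along $\n\cup\m_i$.
\item[(d)] Either $\varphi$ is $MS$-invariant for some odd $M\geq1$, or
there are an index $i$ and characters $\chi,\theta$ such that $\chi$
separates $\n\cup\m_i$, while $\theta$ is constant on each pair of $\n$
and equals $\theta_i$ on $L$.
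\end{enumerate}
\end{lemma}

\begin{proof}
Write $a,b,c,d$ for $X^{c_0},X^{c_i},X^{c_j},X^{c_k}$. Their elementary
symmetric functions satisfy
\[
e_3=ab\,e_1-(a+b)(ab-cd)=cd\,e_1+(c+d)(ab-cd).
\]
By Lemma~\ref{lem:odd}, both $a+b$ and $c+d$ annihilate
$(ab-cd)\varphi=cd(X^{s_i}-1)\varphi$. This proves (a).

Suppose that $\varphi$ is $S$-invariant. Then
$\varphi(x)+\sum_i\varphi(x+u_i)=0$ for all $x$, so there are $x_0$ and
$i$ with $\varphi(x_0)>0>\varphi(x_0+u_i)$. Both differences of $\m_i$ are
congruent to $u_i$ modulo $S$. This proves (b). It also proves (c) in this
case, with $g=u_i$. If $\varphi$ is not $S$-invariant, then (c) follows
from (a).

For (d), let $\varphi_i=(X^{s_i}-1)\varphi$ be nonzero. By (a), some
character separates $\n\cup\m_i$. Let $B_i$ be generated by the
differences of this matching. If $g_i$ has even or infinite order modulo
$B_i$, then $\theta$ exists as well. Otherwise its order is an odd number
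$M_i$. In that case $\varphi_i$ is invariant under $2M_ig_i$, and hence
under $M_is_i$ by \eqref{eq:s}. A bounded sequence whose differences have
period $M_i$ has period $M_i$ itself, so $\varphi$ is invariant under
$M_is_i$. If this happens for every $i$ with $\varphi_i\neq0$, take $M$ to
be the product of these $M_i$.
\end{proof}

In the first alternative of (d), a nonzero contraction of $\varphi$ is
$S$-invariant, so (b) applies to that contraction.

Now let $\chi$ be a character of $2$-power order that separates a perfect
matching of $C$. Its \emph{level} on $C$ is the integer $\ell\geq0$ such
that $\chi^2$ has order $2^\ell$ on $L$. If $\ell=0$, we call $\chi$
\emph{real on $C$}. It then equals some $\theta_i$ on $L$. If
$\ell\geq1$, then $\chi$ separates exactly one matching $\m_i$, and we say
that it has \emph{type $i$ on $C$}. In this case $\chi^{2^\ell}$ equals
$\theta_i$ on $L$. Direct substitution gives
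\begin{equation}\label{eq:type}
\chi(s_i)=
\begin{cases}
\chi(g_i)^2\neq1,&\text{if $\chi$ has type $i$ on $C$},\\
1,&\text{otherwise}.
\end{cases}
\end{equation}

Two sets $C,C'$ of four points are \emph{jointly cubic} if the same two
characters show that $C$ is cubic and that $C'$ is cubic. This holds
whenever, for some $i$ and $j$,
\begin{equation}\label{eq:joint}
\begin{gathered}
\text{one character separates $\m_i\cup\m'_j$, and}\\
\text{another equals $\theta_i$ on $L$ and $\theta'_j$ on $L'$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:common}
Two sets of four points with a common tiling are jointly cubic.
\end{proposition}

\begin{proof}
Translate $C$ and $C'$ so that both contain $0$. By restricting the
tiling, we may assume $G=L+L'$. Suppose that the sets are not jointly
cubic.

\emph{Step 1: no function supported in the union of two common tilings
alternates along a matching $\m_i\cup\m'_j$.} Suppose that one does. Then
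some character separates this matching, and the two tilings cover a coset
$x_0+H$, where $H=H_i+H'_j$. Fix an invariant mean on $H$. For a common
tiling $T$, let $w(x)$ be the mean of $h\mapsto1_T(x+h)$. We may choose
$T$ so that $w(x_0)\geq1/2$. The function $w$ is $H$-invariant, and the
two tiling equations give
\begin{equation}\label{eq:half}
w(x)+w(x+g_i)=w(x)+w(x+g'_j)=\tfrac12.
\end{equation}
Thus the nonzero function $w-1/4$ is fixed by $H$ and negated by $g_i$ and
$g'_j$. These signs define the second character in \eqref{eq:joint}, a
contradiction.

\emph{Step 2: there are finitely many common tilings.} Otherwise apply
Lemma~\ref{lem:split} to their indicators. We may assume that $\lambda$ is
not constant on $C$. By Lemma~\ref{lem:odd}, its level sets in $C$ are the
pairs of some $\m_i$, and $D$ is antiperiodic along $\m_i$. By Step~1,
$\lambda$ is constant on $C'$. Apply Lemma~\ref{lem:four}(d) to $D$ and
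$C'$, with $\n=\m_i$. The first alternative contradicts Step~1, after
contraction and Lemma~\ref{lem:four}(b). In the second, $\theta$ is
trivial on $H_i$ and equals some $\theta'_j$ on $L'$. Since $\lambda$
vanishes on $H_i+L'$ but not at $g_i$, we have
$G=(H_i+L')\oplus\Z g_i$. We may therefore redefine $\theta(g_i)$ to be
$-1$, and \eqref{eq:joint} holds.

Every common tiling is now periodic. Contraction by the odd part of a
period gives a common tiling $T$ invariant under some $2^nG$. Passing to
the quotient, we assume that $G$ is a finite $2$-group.

\emph{Step 3: $T$ is invariant under neither $S$ nor $S'$.} If $T$ is
invariant under both, it descends to a common tiling of the elementary
abelian $2$-group $G/(S+S')$. The images of $C$ and $C'$ are then
two-dimensional subspaces. Two subspaces of equal dimension have a common
complement, so one linear map onto $\mathbb{F}_2^2$ is injective on both.
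Its coordinates show that the sets are jointly cubic. If $T$ is invariant
under $S'$ but not under $s_i$, then $(X^{s_i}-1)1_T$ is nonzero,
$S'$-invariant, and antiperiodic along $\m_i$. Here we apply
Lemma~\ref{lem:four}(a) to $1_T-1/4$. Lemma~\ref{lem:four}(b) then
contradicts Step~1. The remaining case is symmetric.

Fix $i,j$ such that
\[
E=(X^{s_i}-1)1_T\neq0,\qquad E'=(X^{s'_j}-1)1_T\neq0 .
\]

\emph{Step 4: some character in $\spec E$ is real on $C'$.} Otherwise $E$
has sum zero on every coset of $2L'$. Let $Y$ be a coset of $L'$ on which
$E$ is not identically zero.

We claim that, for some $k$, the subgroup $K=H'_k+2L'$ has index two in
$L'$ and $T\cap Y$ lies in one coset $y+K$. If $T\cap Y$ is
$S'$-invariant, then $L'/S'$ has order four and $T\cap Y$ is a single
coset of $S'$. Any $k$ will do. If $T\cap Y$ is not invariant under
$s'_k$, then Lemma~\ref{lem:four}(a) shows that two translates of it cover
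a coset of $H'_k$. Hence $T$ has density at least $1/2$ on a coset
$y+H'_k\subset Y$. As in \eqref{eq:half}, its densities on the cosets
$y+ng'_k+H'_k$ are alternately $1/2$ and $0$. This proves the claim.

The tilings $T$ and $T+s_i$ have equally many points in each coset of
$2L'$. Thus $(T+s_i)\cap Y$ also lies in $y+K$. The two pairs of $\m'_k$
lie in different cosets of $K$. Consequently, for either pair $\{c,c'\}$
and for $U$ equal to either $T\cap Y$ or $(T+s_i)\cap Y$,
\[
(X^c+X^{c'})1_U=1_{y+c+K}.
\]
It follows that the restriction of $E$ to $Y$ is antiperiodic along
$\m'_k$. Since $E$ is antiperiodic along $\m_i$, it alternates along
$\m_i\cup\m'_k$. This contradicts Step~1.

\emph{Step 5: conclusion.} By Step~4 and \eqref{eq:type}, some character
$\chi$ has type $i$ on $C$ and is real on $C'$. Symmetrically, some
$\chi'$ has type $j$ on $C'$ and is real on $C$. The product of a suitable
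power of $\chi^2$ and a suitable power of $\chi'^2$ equals $\theta_i$ on
$L$ and $\theta'_j$ on $L'$. By \eqref{eq:joint}, $\chi$ does not separate
$\m'_j$ and $\chi'$ does not separate $\m_i$. Hence $\chi$ equals
$\theta'_j$ on $L'$ and $\chi'$ equals $\theta_i$ on $L$. But then $\chi$
and $\chi'$ show that $C$ and $C'$ are jointly cubic.
\end{proof}

\section{A covering criterion}\label{sec:criterion}

From here through Section~\ref{sec:fourfour}, $A$ has eight points and
$A-A$ generates $G$. A tiling of $A$ has density $1/8$. The next
proposition shows that twice this density on a suitable coset is enough to
make $A$ cubic.

\begin{proposition}\label{prop:criterion}
Suppose that a function supported in the union of four tilings of $A$
alternates along a perfect matching of $A$. Then $A$ is cubic.
\end{proposition}

\begin{proof}
Some character $\psi$ separates the matching. Let $H$ be generated by its
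four differences, and let $C$ be the family of images of its four pairs in
$G/H$. The differences of $C$ generate $G/H$. If $C$ is cubic, then its
two characters and $\psi$ show that $A$ is cubic. Assume that $C$ is not
cubic.

The four tilings cover a coset $x_0+H$. Fix an invariant mean on $H$, and
let $w(x)$ be the mean of $h\mapsto1_T(x+h)$. For one of the four tilings
$T$, we have $w(x_0)\geq1/4$. Regard $w$ as a function on $G/H$.
Lemma~\ref{lem:dilation} gives $2C^{(r)}w=1$ for odd $r\geq1$, so $w-1/8$
is nonzero and $C$-null. The second alternative of
Lemma~\ref{lem:four}(d) would make $C$ cubic. Hence, for some odd $M$, the
contraction
\[
\widetilde w(x)=w(x_0+Mx)
\]
is a function on $Q=(G/H)/S$.

The group $Q$ is a quotient of the Klein four-group, and it is a proper
quotient because $C$ is not cubic. The family $C$ is equidistributed in
$Q$, so $\widetilde w$ has mean $1/8$. Since $\widetilde w\geq0$ and
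$\widetilde w(0)\geq1/4$, it follows that $|Q|=2$ and that $\widetilde w$
vanishes at the nonzero element. Let $\theta$ be the nontrivial character
of $Q$, viewed on $G$. It takes each of its two values on four points
of $A$.

We have shown that $w$ vanishes on $O=\{x_0+Mx:\theta(x)=-1\}$. For a
finite set $Y\subset O$, the nonnegative integer-valued function
$h\mapsto\sum_{y\in Y}1_T(y+h)$ has mean zero, so it vanishes somewhere.
Thus a translate of $T$ misses $Y$. By compactness, some tiling misses all
of $O$. Its contraction by $x\mapsto x_0+Mx$ is a tiling
$T^*\subset\ker\theta$.

Each of the two level sets of $\theta$ in $A$, translated into
$\ker\theta$, therefore tiles $\ker\theta$ with $T^*$.
Proposition~\ref{prop:common} gives two characters that separate all pairs
within these level sets. The character $\theta$ separates the remaining
pairs of $A$.
\end{proof}

\section{Reduction to two layers}\label{sec:reduction}

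In this section and the next two, we suppose for a contradiction that $A$
has infinitely many tilings and is not cubic. By
Proposition~\ref{prop:criterion},
\begin{equation}\label{eq:forbidden}
\begin{gathered}
\text{no function supported in the union of four tilings of $A$}\\
\text{alternates along a perfect matching of $A$.}
\end{gathered}
\end{equation}
Functions on a subgroup are extended by zero when we apply this statement.

\begin{lemma}\label{lem:reduction}
There is a partition of $A$ into nonempty sets $C,C'$ of even cardinality
with the following properties. Let $G_0$ be generated by $C-C$ and
$C'-C'$.
\begin{enumerate}
\item[(a)] For $c\in C$ and $c'\in C'$, one has
$G=G_0\oplus\Z(c'-c)$, and $c'-c$ has infinite order.
\item[(b)] There are tilings $T,T'$ such that the restriction $D$ of
$1_T-1_{T'}$ to $G_0$ is nonzero, $C$-null, $C'$-null, and invariant under
$2^nG_0$ for some $n$.
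\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to the indicators of the tilings of $A$. The
homomorphism $\lambda$ has at least two level sets in $A$, all of even
cardinality, and a nonzero difference of two indicators is null for each
of them. If there are three or more level sets, two of them are pairs.
Lemma~\ref{lem:four}(c), applied to the other four points, then
contradicts \eqref{eq:forbidden}. Hence there are exactly two level sets
$C,C'$. Since $\lambda$ vanishes on $G_0$ but not at $c'-c$, assertion (a)
follows.

Let $\mathcal{Y}$ consist of those restrictions to $G_0$ of functions
$1_T-1_{T'}$ that are both $C$-null and $C'$-null. This set is closed
under shifts by $G_0$ and under pointwise limits. It has a nonzero member,
obtained by shifting and restricting the difference found above.

Suppose that $\mathcal{Y}$ is infinite. Apply Lemma~\ref{lem:split} in
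$G_0$. The resulting homomorphism is nonzero on $C-C$ or on $C'-C'$. We
obtain a partition of $A$ into at least three parts of even cardinality,
and a nonzero function $E$, supported in four tilings, that is null for
each part. By \eqref{eq:forbidden}, the parts are not four pairs. They are
therefore two pairs $P_1,P_2$ and a set $P_3$ of four points. Let $G_1$ be
generated by the differences within these parts. As in (a), the group
$G_0$ is the direct sum of $G_1$ and an infinite cyclic group. Thus, for
$p_k\in P_k$, a character of $G_1$ extends to $G$ with arbitrary values at
$p_1-p_3$ and $p_2-p_3$.

Apply Lemma~\ref{lem:four}(d) to $E$ and $P_3$, with $\n=\{P_1,P_2\}$. The
first alternative contradicts \eqref{eq:forbidden}, after contraction and
Lemma~\ref{lem:four}(b). In the second, $\chi$ and $\theta$ separate all
pairs within the three parts. Keeping $\theta$ fixed on $G_1$, we can make
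it take opposite values on $P_1$ and $P_2$. A third character, trivial on
$G_1$, separates $P_1\cup P_2$ from $P_3$. Then $A$ is cubic, a
contradiction.

Hence $\mathcal{Y}$ is finite and its members are periodic. Take a nonzero
member, and contract it about a point of its support by the odd part of a
period. This gives (b).
\end{proof}

Fix $C,C',G_0,D$ as in the lemma, and regard $D$ as a function on the
finite $2$-group $\Gamma=G_0/2^nG_0$. When characters of $\Gamma$ are
evaluated on $C$ or $C'$, that set is first translated into $G_0$. If a
function $\varphi$ is supported within the support of $D$, then
$(X^g\pm1)\varphi$ is supported in four tilings. All remaining uses of
\eqref{eq:forbidden} concern functions of this form.

For a character $\chi$ of $\Gamma$, put $\sigma_\chi(h)=\chi(h)$ if
$\chi(h)=\pm1$, and $\sigma_\chi(h)=0$ otherwise.

\begin{lemma}\label{lem:packing}
Let $h$ be the difference of two distinct points of $C$, or of $C'$. Then
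\[
\sum_\chi|\widehat D(\chi)|^2\sigma_\chi(h)\leq0 .
\]
If equality holds, then $D(x)D(x+h)=0$ for all $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dilation}, no tiling contains both $x$ and $x+rh$ when
$r\geq1$ is odd. Hence $D(x)D(x+rh)\leq0$. Average this inequality over
$x\in\Gamma$ and over the odd $r$ between $1$ and $2|\Gamma|$. The average
of $\chi(h)^r$ is $\sigma_\chi(h)$, so Parseval's identity gives both
assertions.
\end{proof}

\section{Layers of two and six points}\label{sec:twosix}

\begin{proposition}\label{prop:twosix}
Neither $C$ nor $C'$ has two points.
\end{proposition}

\begin{proof}
Suppose that $C$ is a pair with difference $v$, and write
$C'=\{f_1,\ldots,f_6\}$. Each $\chi\in\spec D$ satisfies $\chi(v)=-1$ and
separates a perfect matching of $C'$. Let $\m$ be any such matching, and
let $H\subset\Gamma$ be generated by $v$ and the differences of $\m$. Let
$y_1,y_2,y_3$ be the images of the three pairs in $\Gamma/H$. We claim
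that
\begin{equation}\label{eq:three}
y_1,y_2,y_3\ \text{are not pairwise distinct.}
\end{equation}
Otherwise $\Gamma/H$ is a nontrivial $2$-group generated by their
differences. After renumbering, a character $\theta$ of order two
satisfies $\theta(y_1)=\theta(y_2)=-\theta(y_3)$. Another character $\eta$
of $\Gamma/H$ separates $y_1$ and $y_2$. By Lemma~\ref{lem:reduction}(a),
we can extend them to $G$ so that $\theta$ takes the same value on $C$ as
on the third pair, while $\eta$ takes opposite values. Then
$\chi,\theta,\eta$ show that $A$ is cubic. This proves \eqref{eq:three}.

Call a pair $P\subset C'$ \emph{detached} if a character $\theta_P$ of
$\Gamma$ is trivial at $v$ and separates every point of $P$ from every
point of $C'\setminus P$. Suppose that $\chi\in\spec D$ and
$\chi^2\neq1$. Since $\chi^2$ is trivial on $H$, \eqref{eq:three} shows
that it takes one value on a pair $P(\chi)$ and a different value on the
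other four points of $C'$. The character $\chi$ separates $P(\chi)$, and a
power of $\chi^2$ shows that $P(\chi)$ is detached.

No $\chi\in\spec D$ separates two disjoint detached pairs $P,P'$. If it
did, it would also separate the remaining pair of $C'$, since its values
on $C'$ sum to zero. The characters $\theta_P,\theta_{P'}$ would then
contradict \eqref{eq:three}.

We next show that no two detached pairs are disjoint. If $P_1,P_2$ are
disjoint and detached, then $\theta_{P_1}\theta_{P_2}$ shows that the
remaining pair $P_3$ is detached too. Let $h_k$ be the difference of
$P_k$, and let $\chi\in\spec D$. Up to order, the triple
$(\sigma_\chi(h_1),\sigma_\chi(h_2),\sigma_\chi(h_3))$ is determined as
follows.
\begin{itemize}
\item If $\chi^2=1$, then $\chi$ takes each sign three times on $C'$. It
separates an odd number of the $P_k$, and hence exactly one. The triple is
$(-1,1,1)$.
\item If $P(\chi)$ is one of the $P_k$, then $\chi$ takes values $\pm1$ at
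the other two differences and separates neither of those pairs. The triple
is again $(-1,1,1)$.
\item If $P(\chi)$ meets two of the $P_k$, then $\chi^2$ is nontrivial at
their differences. The third is disjoint from $P(\chi)$, so it is not
separated. The triple is $(0,0,1)$.
\end{itemize}
The sum is $1$ in every case. Adding the inequalities of
Lemma~\ref{lem:packing} for $h_1,h_2,h_3$ gives $D=0$, a contradiction.

Thus the detached pairs lie in a triangle or in a star. If two of them
share one point, their symmetric difference is detached. A star with three
edges would therefore give two disjoint detached pairs. Hence all detached
pairs lie in a set of three points.

Suppose first that some $\chi_0\in\spec D$ has $\chi_0^2\neq1$. Number the
points so that $P(\chi_0)=\{f_1,f_2\}$ and all detached pairs lie in
$\{f_1,f_2,f_3\}$. Put
\[
t=f_1+f_2-f_3-f_4+f_5-f_6,\qquad E=(X^t+1)D .
\]
Let $\chi\in\spec D$. If $\chi^2=1$, then $\chi(t)=-1$. Otherwise let
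$f_k$ be the point of $\{f_1,f_2,f_3\}$ outside $P(\chi)$. On
$\{f_k,f_4,f_5,f_6\}$, the character $\chi$ takes two opposite values
twice each, so $\chi(f_k-f_4+f_5-f_6)=1$. For $k=1$ and $k=2$ this gives
$\chi(t)=-1$. For $k=3$ it gives
\[
\chi(t)=\chi(f_1+f_2-2f_3)=-\chi(f_1-f_3)^2\neq-1 .
\]
Therefore $\spec E$ consists of the $\chi\in\spec D$ with $\chi^2\neq1$
and $P(\chi)=\{f_1,f_2\}$.

If instead $\chi^2=1$ for every $\chi\in\spec D$, number the points so
that one of these characters separates $f_1$ and $f_2$. Put
$E=(X^{f_1-f_2}-1)D$.

In both cases $E\neq0$. Every character in $\spec E$ separates $C$ and
$\{f_1,f_2\}$. It also separates a perfect matching of
$\{f_3,\ldots,f_6\}$ and is real on that set. By \eqref{eq:type} and
Lemma~\ref{lem:four}(b), $E$ alternates along a perfect matching of $A$.
This contradicts \eqref{eq:forbidden}.
\end{proof}

\section{Layers of four points}\label{sec:fourfour}

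By Proposition~\ref{prop:twosix}, $|C|=|C'|=4$. We use the notation of
Section~\ref{sec:four} for these sets in $\Gamma$. By
Lemma~\ref{lem:reduction}(a), one character separates every point of $C$
from every point of $C'$. Since $A$ is not cubic, $C$ and $C'$ are not
jointly cubic.

Let $I$ be the set of indices $i$ for which some character of $\Gamma$
equals $\theta_i$ on $L$ and is trivial on $L'$. Define $I'$
symmetrically. Since $\theta_i\theta_j=\theta_k$, each of these sets has
zero, one, or three elements. By \eqref{eq:joint},
\begin{equation}\label{eq:II}
\text{no character separates $\m_i\cup\m'_j$ with $i\in I$ and $j\in I'$.}
\end{equation}

\begin{lemma}\label{lem:nonempty}
Both $I$ and $I'$ are nonempty. Some character in $\spec D$ is real on
neither $C$ nor $C'$.
\end{lemma}

\begin{proof}
If every character in $\spec D$ is real on $C'$, then $D$ is
$S'$-invariant. Applying Lemma~\ref{lem:four}(c) to $C$, and then
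Lemma~\ref{lem:four}(b) to $C'$, contradicts \eqref{eq:forbidden}.

Hence some type $j$ on $C'$ occurs in $\spec D$. Let $\ell'$ be the
largest level on $C'$ that occurs with this type, and put
\[
E=\bigl(X^{2^{\ell'-1}s'_j}-1\bigr)D .
\]
By \eqref{eq:type}, $\spec E$ consists of the characters in $\spec D$ of
type $j$ and level $\ell'$ on $C'$. In particular, $E$ is nonzero and
antiperiodic along $\m'_j$. By \eqref{eq:forbidden}, these characters do
not all have the same type on $C$. By Lemma~\ref{lem:four}(b) and
\eqref{eq:forbidden}, they are not all real on $C$. Thus there are
$\chi,\chi'\in\spec E$ such that $\chi$ has some type $i$ on $C$ and
$\chi'$ does not have type $i$. This proves the last assertion.

Both characters separate $\m'_j$, and their values at $g'_j$ have the same
order. Hence $\chi'=\chi^r$ on $L'$ for some odd $r$. Let $\ell\geq1$ be
the larger of their levels on $C$. The character
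$(\chi'\chi^{-r})^{2^\ell}$ is trivial on $L'$. On $L$ it equals
$\theta_i$, $\theta_k$, or $\theta_i\theta_k$, where $k\neq i$ is the type
of $\chi'$ if it has one. Therefore $I$ is nonempty. By symmetry, so
is $I'$.
\end{proof}

\begin{lemma}\label{lem:full}
One of $I$ and $I'$ equals $\{1,2,3\}$.
\end{lemma}

\begin{proof}
Take a character in $\spec D$ of type $i$ on $C$ and type $j$ on $C'$. By
\eqref{eq:II} and symmetry, we may assume $i\notin I$. The function
$E=(X^{s_i}-1)D$ is nonzero and antiperiodic along $\m_i$.

Let $\chi\in\spec E$ have levels $\ell\geq1$ on $C$ and $\ell'$ on $C'$.
If $\ell>\ell'$, then $\chi^{2^\ell}$ shows that $i\in I$. If
$\ell=\ell'$, then $\chi$ and $\chi^{2^\ell}$ satisfy \eqref{eq:joint}.
Hence $\ell'>\ell$, and $\chi^{2^{\ell'}}$ shows that the type of $\chi$
on $C'$ belongs to $I'$. If $I'$ had only one element, $E$ would be
antiperiodic along a perfect matching of $A$. This is excluded by
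\eqref{eq:forbidden}.
\end{proof}

After renaming, we may assume $I'=\{1,2,3\}$ and $3\in I$. The next lemma
splits $D$ into two pieces without enlarging its support.

\begin{lemma}\label{lem:rows}
There is a decomposition $D=D_1+D_2$ in which each $D_i$ is $C'$-null,
antiperiodic along $\m_i$, and supported within the support of $D$.
\end{lemma}

\begin{proof}
Every $\chi\in\spec D$ separates some $\m'_j$. By \eqref{eq:II}, it does
not separate $\m_3$. Its values on $C$ sum to zero, so it separates
neither pair of $\m_3$. Thus $\sigma_\chi(h)\geq0$ for both differences
$h$ of $\m_3$. Lemma~\ref{lem:packing} now gives
\[
\sigma_\chi(h)=0\quad(\chi\in\spec D),\qquad
D(x)D(x+h)=0\quad(x\in\Gamma).
\]
It follows that every character in $\spec D$ has type $1$ or type $2$ on
$C$. Let $D_i$ be the part of the Fourier expansion of $D$ formed by the
characters of type $i$. It is real-valued, $C'$-null, and antiperiodic
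along $\m_i$.

It remains to compare supports. The differences of $\m_3$ are $u_1-u_2$
and $u_1+u_2+s_3$, and $D$ is invariant under $s_3$ by \eqref{eq:type}.
Fix $x\in\Gamma$ and define
\[
F(m,n)=(-1)^{m+n}D(x+mu_1+nu_2)=\alpha(n)+\beta(m)\qquad(m,n\in\Z),
\]
where $\alpha(n)=(-1)^nD_1(x+nu_2)$ and $\beta(m)=(-1)^mD_2(x+mu_1)$. A
character of type $1$ does not take the value $-1$ at $u_2$, so the
periodic sequence $\alpha$ has mean zero. The same holds for $\beta$.
Moreover,
\[
F(m,n)F(m+\delta,n+\varepsilon)=0\qquad(\delta,\varepsilon\in\{1,-1\}).
\]

Suppose that $F(m,n)\neq0$. For all signs $\delta,\varepsilon$, we then
have $F(m+\delta,n+\varepsilon)=0$, and hence
\[
F(m+\delta,n)+F(m,n+\varepsilon)=F(m,n),\qquad
F(m+\delta,n)\,F(m,n+\varepsilon)=0 .
\]
Thus either both horizontal neighbours have the value $F(m,n)$ and both
vertical neighbours have the value zero, or the reverse holds. In the
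first case, the same argument at the horizontal neighbours shows
inductively that $F$ is constant on the whole row. Then $\beta$ is
constant, so $\beta=0$. In the second case, $\alpha=0$. If $F$ is
identically zero, then $\alpha$ and $\beta$ are both constant and both
vanish.

Therefore, on each coset of $\langle u_1,u_2\rangle$, one of $D_1,D_2$
vanishes and the other equals $D$.
\end{proof}

\section{Periodic tilings}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose that $A$ has infinitely many tilings and is not cubic.
Lemma~\ref{lem:reduction} and Proposition~\ref{prop:twosix} lead to the
setting of Section~\ref{sec:fourfour}. One of the functions $D_i$ in
Lemma~\ref{lem:rows} is nonzero. Apply Lemma~\ref{lem:four}(c) to this
function and $C'$, with $\n=\m_i$. We obtain a nonzero function
$(X^g-1)D_i$ that is antiperiodic along a perfect matching of $A$. It is
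supported in four tilings, contrary to \eqref{eq:forbidden}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Translate $A$ so that $0\in A$, and let $G_A$ be the subgroup it
generates. Any tiling of $A$ restricts to a tiling in $G_A$. If there are
finitely many tilings in $G_A$, then each has finitely many translates and
is periodic.

Otherwise Theorem~\ref{thm:dichotomy} gives characters
$\chi_1,\chi_2,\chi_3$ of $G_A$ showing that $A$ is cubic. Put $b_i(x)=0$
if $\chi_i(x)$ has argument in $[0,\pi)$, and $b_i(x)=1$ otherwise. If
$\chi_i$ separates $a$ and $a'$, then $b_i(x-a)\neq b_i(x-a')$. For every
$x$, the map $a\mapsto(b_i(x-a))_{i=1}^3$ is therefore a bijection from
$A$ onto $\{0,1\}^3$. Hence
\begin{equation}\label{eq:tiling}
\{x\in G_A:b_1(x)=b_2(x)=b_3(x)=0\}
\end{equation}
is a tiling. It is periodic because the characters have finite order.

In either case, $A$ has a tiling $T$ in $G_A$ that is invariant under a
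subgroup $P$ of finite index in $G_A$. Let $N$ be the order of the torsion
subgroup of $G/P$, and put $\Lambda=P+NG$. Then $\Lambda$ has finite index
in $G$. Since $\Lambda/P$ is torsion-free, $\Lambda\cap G_A=P$. If $R$ is
a set of coset representatives for $G_A+\Lambda$ in $G$, then
$T+\Lambda+R$ is a periodic tiling of $A$ in $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twelve}]
Cardinality $1$ is trivial. Tiles in $\Z^d$ of cardinality $2,3,4,5,7$, or
$11$ have periodic tilings by \cite{Szegedy}, and those of cardinality
$6,9$, or $10$ by \cite[Theorem~1.1]{TanZhang}.
Theorem~\ref{thm:periodic} supplies the remaining case.

The algorithm is the usual one, due to Wang \cite{Wang}. Search in
parallel for a periodic tiling and for a finite box that cannot be covered
by disjoint translates of $A$. If $A$ is a tile, the first search ends.
Otherwise the second ends, by compactness.
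\end{proof}

\begin{example}
Let $A=\{0,1,8,9\}\times\{0,1\}\subset\Z^2$. Its differences generate
$\Z^2$, and the characters
\[
(-1)^x,\qquad e^{2\pi ix/16},\qquad(-1)^y
\]
show that it is cubic. The tiling \eqref{eq:tiling} is
$(\{0,2,4,6\}+16\Z)\times2\Z$. Its rows can be shifted independently, so
$A$ has infinitely many tilings. No tiling is a lattice, since every
subgroup of index eight contains $(8,0)$. Thus the conclusion of
Theorem~\ref{thm:dichotomy} cannot be strengthened to the existence of a
lattice tiling.
\end{example}

\begin{remark}
We do not know whether a tile of cardinality eight with only finitely many
tilings must also be cubic. Nor do our results determine the least number
of prime factors asked for in \cite[Question~10.4]{GTCounter}. The proof
uses the cardinality eight in two ways: the quotient by a matching has
only four points, and the layers have at most six.
\end{remark}

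\end{document}
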